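\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\operatorname{T}}
\newcommand{\h}{\operatorname{ht}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Escape of mass via return times]{High entropy and escape of mass on the space of lattices via return times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kadyrov's theorem that the space of unimodular lattices in $\R^{d+1}$ carries probability measures, invariant under a singular diagonal element, which tend to $0$ while their entropies tend to $d$. A pigeonhole argument on return times replaces all Diophantine estimates.
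\end{abstract}
\maketitle

\section{Introduction}
Fix $d\ge1$ and put $G=\SL_{d+1}(\R)$ and $\Gamma=\SL_{d+1}(\Z)$. We study the space $X=\Gamma\backslash G$ of unimodular lattices and its transformation
$$\T(x)=xa,\qquad a=\diag(e^{1/d},\dots,e^{1/d},e^{-1}).$$
Weak$^*$ convergence of measures on $X$ is tested against $C_c(X)$, so mass can be lost in the limit. High entropy restricts this loss, as was shown by Einsiedler and Kadyrov \cite{EK} for $d=2$ and by Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} in general.

\begin{thm}\label{thm:previous}
If $\mu$ is a weak$^*$ limit of $\T$-invariant probability measures of entropy at least $c$, then $\mu(X)\ge c-d$.
\end{thm}

We will not use this result. Our aim is a simple proof of the theorem of Kadyrov \cite{Kad} which shows that it is sharp.

\begin{thm}\label{thm:zero}
There are $\T$-invariant probability measures $\mu_1,\mu_2,\dots$ on $X$ such that $h_{\mu_i}(\T)\to d$ and $\mu_i\to0$ in the weak$^*$ topology.
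\end{thm}

\begin{cor}\label{cor:mass}
Every $c\in[0,1]$ is the total mass of the weak$^*$ limit of a sequence of $\T$-invariant probability measures whose entropies tend to $d+c$.
\end{cor}

We identify $x=\Gamma g$ with the lattice of row vectors $\Z^{d+1}g$ and write $\|\cdot\|$ for the maximum norm of vectors and matrices. The height $\h(x)=\max_{0\ne v\in x}\|v\|^{-1}$ is a continuous function on $X$. Let $X_{<M}$, $X_{\le M}$ and $X_{\ge M}$ be the sets on which it satisfies the indicated inequality. Mahler's criterion says that $X_{\le M}$ is compact. We obtain Theorem~\ref{thm:zero} in the following form.

\begin{thm}\label{thm:measure}
Given $M\ge1$ and $\epsilon>0$, some compactly supported $\T$-invariant probability measure $\mu$ satisfies $|h_\mu(\T)-d|<\epsilon$ and $\mu(X_{<M})<\epsilon$.
\end{thm}

The proof in \cite{Kad} produces about $e^{dn}$ excursions into the cusp which come back at a prescribed time $n$, by estimating the measure of a set of well approximable vectors. It then joins them by mixing and repeated shadowing, and follows the proof of the Variational Principle to bound the entropy from below. Kadyrov and Pohl \cite{KP} carried out this plan in rank one. Kim \cite{Kim} treated all diagonal elements with two eigenvalues, taking the lower bound from the parametric geometry of numbers of Das, Fishman, Simmons and Urba\'nski \cite{DFSU} and the upper bound from \cite{KKLM}. In recent work on dimension spectra, Mirzadeh \cite{Mir} obtains excursions with prescribed return time from quantitative nondivergence.

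Our main observation is that the return time need not be prescribed. A single short vector shows that, on an unstable leaf, the orbits still in the cusp at time $n$ have measure $\gg e^{-n}$. Almost all of them come back eventually. Hence, for infinitely many $n$, those which come back exactly at time $n$ also have measure $\gg e^{-n}$. Since $\T^n$ multiplies unstable volume by $e^{(d+1)n}$, this gives $\gg e^{dn}$ different excursions. We then label the excursions by elements of $\Gamma$. The labels define a compact invariant set directly, and counting them bounds its entropy from both sides. Apart from Mahler's criterion and basic properties of entropy, the proof of Theorem~\ref{thm:zero} uses only the mixing of $\T$ and the statement of the Variational Principle.

The short vector and the use of mixing to join excursions come from \cite{Kad}, and moving only along the unstable leaf while doing so is as in \cite{KP}. Lemma~\ref{lem:mix} is the thickening argument of Margulis, see \cite{KM}. Our upper bound for the entropy is an instance of Bowen's entropy expansiveness \cite{Bow}. Entropy at infinity is also described through excursions from compact sets for Markov shifts \cite{ITV} and in negative curvature \cite{GNST}.

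In \S\ref{sec:prelim} we fix notation and derive Theorem~\ref{thm:zero} and its corollary from Theorem~\ref{thm:measure}. In \S\ref{sec:measure} we reduce the latter to the existence of a suitable compact set. The excursions are found in \S\ref{sec:setup}, and the set is built in \S\ref{sec:construction}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Entropy and the Variational Principle}
Let $S$ be a continuous self-map of a nonempty compact metric space $Y$. A subset of $Y$ is \emph{$(k,\epsilon)$-separated} if any two of its points $y\ne y'$ satisfy $\dist(S^iy,S^iy')\ge\epsilon$ for some $0\le i<k$. If $s_k(\epsilon)$ is the largest size of such a subset, the topological entropy is
$$\htop(S)=\lim_{\epsilon\to0}\limsup_{k\to\infty}\frac1k\log s_k(\epsilon).$$

\begin{thm}[Variational Principle {\cite[Theorem 8.6]{Wal}}]\label{thm:var}
We have $\htop(S)=\sup_\nu h_\nu(S)$, where $\nu$ ranges over the $S$-invariant Borel probability measures on $Y$.
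\end{thm}

We also use that $h_\mu(\T^N)=Nh_\mu(\T)$, and that entropy is an isomorphism invariant and an affine function of the measure \cite[Chapters 4 and 8]{Wal}.

\subsection{Metric, measure and subgroups}
We give $X$ the metric induced by a left-invariant Riemannian metric on $G$. Then $\dist(x,xh)\to0$ as $h\to1$, uniformly in $x$. Let $m$ be the Haar probability measure on $X$. By the Howe--Moore theorem \cite{HM}, $\T$ is mixing:
$$\int f_1\cdot(f_2\circ\T^\ell)\,dm\longrightarrow\int f_1\,dm\int f_2\,dm\qquad(\ell\to\infty)$$
for all $f_1,f_2\in L^2(m)$. We write $|E|$ for the Lebesgue measure of $E\subset\R^d$.

Split matrices into blocks of sizes $d$ and $1$, and put
$$u(t)=\begin{pmatrix}I_d&0\\ t&1\end{pmatrix}\quad(t\in\R^d),\qquad P=\left\{\begin{pmatrix}*&*\\0&*\end{pmatrix}\in G\right\}.$$
The maps $(t,p)\mapsto u(t)p$ and $(t,p)\mapsto p\,u(t)$ are diffeomorphisms of $\R^d\times P$ onto open subsets of $G$. For $r>0$ we have the compact sets
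$$U_r=\{u(t):\|t\|\le r\},\qquad P_r=\{p\in P:\|p-1\|\le r\}.$$
Let $\lambda=e^{(d+1)/d}$. The conjugation $h\mapsto a^{-j}ha^j$ multiplies the lower left block by $\lambda^j$, multiplies the upper right block by $\lambda^{-j}$, and fixes the diagonal blocks. Hence, for $0\le j\le n$ and $h\in G$,
\begin{gather}
a^{-j}u(t)a^j=u(\lambda^jt),\qquad a^{-j}P_ra^j\subset P_r,\label{eqn:conj}\\
\|a^{-j}ha^j-1\|\le\max\{\|h-1\|,\|a^{-n}ha^n-1\|\}.\label{eqn:ends}
\end{gather}

\subsection{First deductions}
\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $\mu_i$ be given by Theorem~\ref{thm:measure} for $M=i$ and $\epsilon=1/i$. Then $h_{\mu_i}(\T)\to d$. Any $f\in C_c(X)$ is supported in $X_{<i}$ for all large $i$, and then $|\int f\,d\mu_i|\le\|f\|_\infty/i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mass}]
We argue as in \cite{Kad}. Since $h_m(\T)=d+1$ \cite[Theorem 7.9]{EL}, the measures $cm+(1-c)\mu_i$ have entropies tending to $d+c$. They converge to $cm$.
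\end{proof}

\section{The proof of Theorem~\ref{thm:measure}}\label{sec:measure}
From now on $M\ge1$ is fixed, and $O(1)$ denotes a quantity bounded in terms of $d$ and $M$ only. The following is proved in \S\ref{sec:construction}.

\begin{thm}\label{thm:main}
For infinitely many $N$ there is a nonempty compact set $Y\subset X$ with $\T^N(Y)\subset Y$ such that
\begin{enumerate}
\item $\#\{0\le j<N:\T^j(y)\in X_{<M}\}=O(1)$ for every $y\in Y$;
\item $\htop(\T^N|_Y)=dN+O(1)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
By (2) and Theorem~\ref{thm:var}, there is a $\T^N$-invariant probability measure $\nu$ on $Y$ with $h_\nu(\T^N)=dN+O(1)$. The probability measure
$$\mu=\frac1N\sum_{j=0}^{N-1}\T^j_*\nu$$
is $\T$-invariant and compactly supported. Each $(\T^N,\T^j_*\nu)$ is isomorphic to $(\T^N,\nu)$, so
$$h_\mu(\T)=\frac1Nh_\mu(\T^N)=\frac1Nh_\nu(\T^N)=d+\frac{O(1)}N.$$
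Integrating (1) against $\nu$ gives $\mu(X_{<M})=O(1)/N$. It remains to take $N$ large.
\end{proof}

\section{Initial setup and return times}\label{sec:setup}
Choose a compact neighborhood $\Omega$ of $1$ in $G$ such that the sets $\gamma\Omega$, $\gamma\in\Gamma$, are pairwise disjoint and $\|h-1\|\le1$ for all $h\in\Omega^{-1}\Omega$. Then choose $\delta>0$ and an open neighborhood $W$ of $1$ such that
\begin{equation}\label{eqn:W}
WU_{3\delta}\subset\Omega,\qquad W^{-1}W\subset P_1U_\delta.
\end{equation}
The second inclusion is achieved by shrinking $W$, since $P_1U_\delta$ is a neighborhood of $1$. The set $Q=\{t:u(t)\in W\}$ is a bounded open neighborhood of $0$ in $\R^d$.

Mixing enters only through the next lemma.

\begin{lem}\label{lem:mix}
Let $K\subset X$ be compact, let $\mathcal O\subset X$ be open and nonempty, and let $E\subset\R^d$ be a Borel set with $|E|>0$. For all sufficiently large $\ell$, every $x\in K$ admits $t\in E$ with $xu(t)a^\ell\in\mathcal O$.
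\end{lem}

\begin{proof}
We may assume that $E$ is compact. Choose $r>0$ and a nonempty open set $\mathcal O'$ with $\mathcal O'P_r^{-1}\subset\mathcal O$. The compact set $B=u(E)P_r$ has positive Haar measure in $G$, so $m(xB)>0$ for all $x$. The Haar measure of $gB\mathbin\triangle g'B$ tends to $0$ as $g'\to g$, so $x\mapsto 1_{xB}$ is a continuous map $X\to L^2(m)$. Thus the functions $1_{xB}$, $x\in K$, form a compact subset of $L^2(m)$, and their integrals are bounded away from $0$. By this compactness the convergence
$$m(xB\cap\T^{-\ell}\mathcal O')\longrightarrow m(xB)\,m(\mathcal O')$$
is uniform in $x\in K$. So for all large $\ell$ and all $x\in K$ there are $t\in E$ and $p\in P_r$ with $xu(t)pa^\ell\in\mathcal O'$. By \eqref{eqn:conj}, $xu(t)a^\ell\in\mathcal O'(a^{-\ell}pa^\ell)^{-1}\subset\mathcal O$.
\end{proof}

Put $H=(d+2)M$, $j_0=\lceil\log H\rceil$ and $x_t=\Gamma u(t)$. We sort the parameters $t$ by their return time to $X_{<H}$. For $n\ge j_0$ let
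$$E_n=\{t\in Q:\ \T^j(x_t)\in X_{\ge H}\text{ for }j_0\le j<n,\text{ and }\T^n(x_t)\in X_{<H}\}.$$

\begin{lem}\label{lem:return}
We have $|E_n|\ge H^{-d}e^{-n}$ for infinitely many $n$.
\end{lem}

\begin{proof}
The sets $E_n$ cover almost all of $Q$. Otherwise Lemma~\ref{lem:mix}, applied with $K=\{x_0\}$, $E=Q\setminus\bigcup_nE_n$ and $\mathcal O=X_{<H}\ni x_0$, would give a parameter in $E$ which does return.

For large $k$ the cube $\{t:\|t\|\le e^{-k/d}/H\}$ lies in $Q$. For $t$ in this cube, the lattice $\T^j(x_t)$ contains the vector
$$(t,1)a^j=(e^{j/d}t,e^{-j}),$$
which has norm at most $1/H$ when $j_0\le j\le k$. So the cube meets no $E_n$ with $n\le k$, and
$$\sum_{n>k}|E_n|\ge 2^dH^{-d}e^{-k}>\sum_{n>k}H^{-d}e^{-n}.$$
Hence $|E_n|\ge H^{-d}e^{-n}$ for some $n>k$.
\end{proof}

\section{Construction}\label{sec:construction}
Apply Lemma~\ref{lem:mix} with $K=X_{\le H}P_1$, $\mathcal O=\Gamma W$ and $E=[-\delta,\delta]^d$. We get an integer $L\ge1$ such that
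\begin{equation}\label{eqn:L}
xU_\delta a^L\cap\Gamma W\ne\emptyset\qquad\text{for all }x\in X_{\le H}P_1.
\end{equation}
Define the compact set $C=P_1U_\delta a^L\Omega^{-1}$ and let $R=\max\{\|g\|:g\in CC^{-1}\}$. These choices depend only on $d$ and $M$. Now take any $n$ as in Lemma~\ref{lem:return} and set $N=n+L$.

Let $D\subset E_n$ be maximal among the subsets whose points are at distance greater than $R\lambda^{-n}$ from each other. It is finite, and the cubes of side $2R\lambda^{-n}$ centered at its points cover $E_n$. Since $\lambda^d=e^{d+1}$, we get $\#D\ge(2RH)^{-d}e^{dn}$. Discard points until $\#D=\lceil(2RH)^{-d}e^{dn}\rceil$. Our labels are the elements of
$$\Sigma=\bigcup_{t\in D}\Sigma_t,\qquad\text{where }\Sigma_t=\Gamma\cap u(t)a^nC.$$
This union is disjoint: if $\Sigma_t$ meets $\Sigma_{t'}$, then $u(\lambda^n(t-t'))\in CC^{-1}$, which forces $t=t'$. Also $\#\Sigma_t\le\#(\Gamma\cap C^{-1}C)=O(1)$, because $\Sigma_t^{-1}\Sigma_t\subset\Gamma\cap C^{-1}C$. Therefore
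\begin{equation}\label{eqn:count}
\log\#D=dN+O(1),\qquad\log\#\Sigma\le dN+O(1).
\end{equation}

For $t\in D$ put
$$F_t=\{\Gamma g:\ g\in\Omega,\ ga^N\in\Sigma_t\Omega\}.$$
The sets $F_t$ are compact. They are pairwise disjoint, since a point of $F_t$ determines both $g\in\Omega$ and the $\gamma\in\Gamma$ with $ga^N\in\gamma\Omega$. Finally, let
$$Y=\Big\{y\in X:\ \T^{iN}(y)\in\bigcup_{t\in D}F_t\text{ for all }i\ge0\Big\}.$$
This set is compact and $\T^N(Y)\subset Y$. We show that the excursions can be performed in any order. In particular, $Y$ is not empty.

\begin{lem}\label{lem:words}
For every sequence $t_0,t_1,\dots$ in $D$ there is $y\in Y$ with $\T^{iN}(y)\in F_{t_i}$ for all $i\ge0$.
\end{lem}

\begin{proof}
We begin with a single step. Let $g\in W$ and $t\in D$. As $u(t)\in W$, the second inclusion in \eqref{eqn:W} gives $gu(s)=u(t)p$ with $\|s\|\le\delta$ and $p\in P_1$. By \eqref{eqn:conj}, $gu(s)a^n=u(t)a^np'$ with $p'\in P_1$. Since $t\in E_n$, this element projects into $X_{\le H}P_1$. So \eqref{eqn:L} provides $s'$ with $\|s'\|\le\delta$, $\gamma\in\Gamma$ and $g'\in W$ such that $u(t)a^np'u(s')a^L=\gamma g'$. This identity shows that $\gamma\in\Sigma_t$. With $\sigma_0=s+\lambda^{-n}s'$ we have obtained
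\begin{equation}\label{eqn:step}
gu(\sigma_0)a^N=\gamma g',\qquad\|\sigma_0\|\le2\delta,\quad\gamma\in\Sigma_t,\quad g'\in W.
\end{equation}

Next we claim that for all $g\in W$ and $t_0,\dots,t_{k-1}\in D$ there is $\sigma$ with $\|\sigma\|\le3\delta$ such that $\T^{iN}(\Gamma gu(\sigma))\in F_{t_i}$ for $0\le i<k$. For $k=0$ take $\sigma=0$. For $k\ge1$, use \eqref{eqn:step} with $t=t_0$, and let $\sigma'$ be given by induction for $g'$ and $t_1,\dots,t_{k-1}$. Put $\sigma=\sigma_0+\lambda^{-N}\sigma'$. Then $\|\sigma\|\le3\delta$ because $\lambda^N\ge3$. By \eqref{eqn:W},
$$gu(\sigma)\in\Omega,\qquad gu(\sigma)a^N=\gamma g'u(\sigma')\in\Sigma_{t_0}\Omega.$$
Thus $\Gamma gu(\sigma)$ lies in $F_{t_0}$ and is mapped by $\T^N$ to $\Gamma g'u(\sigma')$. This proves the claim.

The decreasing compact sets $\bigcap_{i<k}\T^{-iN}F_{t_i}$, $k\ge1$, are therefore nonempty, and so is their intersection.
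\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Time in the cusp.} Let $y\in Y$. Write $y=\Gamma g$ with $g\in\Omega$ and $ga^N\in\Sigma_t\Omega$ for some $t\in D$, and put $h=u(t)^{-1}g$. Then
$$h\in\Omega^{-1}\Omega,\qquad a^{-n}ha^n\in C\Omega a^{-L}.$$
Choose a positive integer $j_1=O(1)$ such that all matrices in $C\Omega a^{-L}$ have norm at most $\lambda^{j_1}$. Let $j_0\le j\le n-j_1$ and $h_j=a^{-j}ha^j$. The lower left block of $h_j$ has norm at most $\lambda^{j-n}\lambda^{j_1}\le1$, and the other entries of $h_j-1$ are at most $\|h-1\|\le1$ in absolute value. Hence $\|vh_j\|\le(d+2)\|v\|$ for every vector $v$. Since $\T^j(y)=\T^j(x_t)h_j$ and $t\in E_n$,
$$\h(\T^j(y))\ge\frac{H}{d+2}=M.$$
At most $j_0+j_1+L$ values of $j\in[0,N)$ remain, which proves (1).

\emph{Lower bound for the entropy.} The disjoint compact sets $F_t$ are at distance at least some $\epsilon_0>0$ from each other. Lemma~\ref{lem:words} thus gives $s_k(\epsilon_0)\ge(\#D)^k$ for the map $\T^N|_Y$. So $\htop(\T^N|_Y)\ge\log\#D$.

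\emph{Upper bound for the entropy.} Given $\epsilon>0$, take $\theta>0$ such that $\|h-1\|\le\theta$ implies $\dist(x,xh)<\epsilon$ for all $x\in X$. Partition $\Omega$ into finitely many cells, say $J$, such that $\|g^{-1}g'-1\|\le\theta$ whenever $g$ and $g'$ share a cell. Each $y\in Y$ determines $g_i\in\Omega$ and $\gamma_i\in\Sigma$ by
$$\T^{iN}(y)=\Gamma g_i,\qquad g_ia^N=\gamma_ig_{i+1}\qquad(i\ge0).$$
Record the word $\gamma_0,\dots,\gamma_{k-1}$ and the cells of $g_0$ and $g_k$. Suppose that $y'\in Y$, with lifts $g_i'$, has the same record. The labels cancel, so
$$g_i^{-1}g_i'=a^{-iN}(g_0^{-1}g_0')a^{iN}\qquad(0\le i\le k).$$
We have $\|g_i^{-1}g_i'-1\|\le\theta$ for $i=0$ and $i=k$, and hence for all $0\le i\le k$ by \eqref{eqn:ends}. Thus $\dist(\T^{iN}(y),\T^{iN}(y'))<\epsilon$ for these $i$. It follows that $s_k(\epsilon)\le J^2(\#\Sigma)^k$, and so $\htop(\T^N|_Y)\le\log\#\Sigma$.

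Together with \eqref{eqn:count}, the two bounds prove (2).
\end{proof}

\begin{rem}
The same argument proves the main theorem of \cite{Kim}. For $a=\diag(e^{1/d_1}I_{d_1},e^{-1/d_2}I_{d_2})$, let $t$ be a $d_2\times d_1$ matrix, and take $\lambda=e^{1/d_1+1/d_2}$, $H=(d_1+d_2+1)M$ and $j_0=\lceil d_2\log H\rceil$. In Lemma~\ref{lem:return}, the last row of $u(t)$ serves as the short vector, and only the last row of $t$ is required to have norm at most $e^{-k/d_1}/H$. This again leaves a subset of $Q$ of measure $\gg e^{-k}$. Since $\lambda^{d_1d_2}=e^{d_1+d_2}$, the resulting entropies tend to $d_1+d_2-1$.
\end{rem}

\end{document}
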